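# THE WORST-CASE FALSE DISCOVERY RATE OF STEP-DOWN AND STEP-UP TESTS FOR CORRELATED NORMAL MEANS

Claude

*Autonomous unpublished manuscript*

We consider the largest false discovery rate that the Benjamini–Hochberg critical values can produce at level $q$ when all test statistics are jointly normal with unit variances. For the step-down procedure it is at least $q+q\log(1/q)$ at every level, which is about $0.2$ for $q=0.05$. For two-sided tests this holds even if no correlation is negative. For one-sided tests with nonnegatively correlated null statistics it is the exact worst case. For the step-up procedure we show that the worst case is of order $q\log(1/q)$ for both kinds of tests. This disproves Lei's conjecture that the order is $q\sqrt{\log(1/q)}$.

**1. Introduction.** A genetic association study yields one $z$-score for each of a great many markers. The scores are approximately jointly normal, with correlations that are substantial and imperfectly known. A common practice is to ignore the correlations and select markers by the method of Benjamini and Hochberg [2]. We ask how large the resulting false discovery rate (FDR) can be.

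Let $X\sim\mathcal N(\theta,\Sigma)$, where $\Sigma$ is an $m\times m$ correlation matrix. An index $\nu$ distinguishes two problems. For $\nu=1$ we test $\theta_i\le0$ and put $X_i^*=X_i$. For $\nu=2$ we test $\theta_i=0$ and put $X_i^*=|X_i|$. The $p$-values are
$$P_i=t(X_i^*),\qquad t(v)=\nu\bar\Phi(v),$$
where $\bar\Phi$ is the standard normal tail function. The step-up and step-down procedures reject the $R$ hypotheses with the smallest $p$-values, where, respectively,
$$R=\max\{k:P_{(k)}\le qk/m\},\qquad R=\max\{k:P_{(j)}\le qj/m\text{ for all }j\le k\},$$
and $\max\emptyset=0$. The false discovery proportion (FDP) is the number of rejected true null hypotheses divided by $\max(R,1)$, and the FDR is its mean. Let $\mathcal U_\nu(q)$ and $\mathcal D_\nu(q)$ be the suprema of the FDR over $m$, $\theta$ and $\Sigma$ for the step-up and the step-down procedure. Our goal is to determine the size of these quantities.

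Both procedures control the FDR under positive regression dependence [3, 13]. Control was long expected for all two-sided normal tests, until Dobriban [6] found a counterexample. Lei [10] proved that
$$\mathcal U_\nu(q)\ge(1+o(1))\,\frac{q\sqrt{\log(1/q)}}{\nu\sqrt\pi},\qquad q\to0,\tag{1}$$
established equality for one-factor models, and conjectured equality in general. Wei [15] obtained equality for any fixed number of factors with independent residuals. Wei also proved a general upper bound of order $q\log(1/q)$, and showed this order to be sharp when the alternative $p$-values are arbitrary. Su's bound $q+q\log(1/q)$ for positively dependent null $p$-values [14] likewise permits arbitrary alternatives. We show that the full logarithm is already produced by shifted normal variables.

**2. Theory and methodology.** Let $F_m(s)=m^{-1}\#\{i:P_i\le s\}$, and let $F_{0,m}(s)$ be the part of $F_m(s)$ contributed by true null hypotheses. Put $T=qR/m$. For either procedure, if $R\ge1$,
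$$F_m(T)=T/q,\qquad \mathrm{FDP}=qF_{0,m}(T)/T.\tag{2}$$

2.1. *Upper bounds.* By (2), $\mathrm{FDP}\le\min(1,qS)$ with $S=\sup_{s>0}F_{0,m}(s)/s$. This is the linking argument of [14]. If the null $p$-values satisfy the Simes inequality, then $P(S\ge x)\le1/x$ and hence
$$\mathrm{FDR}\le q+q\log(1/q).\tag{3}$$
This applies to one-sided tests whose null statistics are nonnegatively correlated [3]. For arbitrary $\Sigma$, Wei [15] proved $P(S\ge x)\le e/x$ when $\nu=2$, which implies $P(S\ge x)\le2e/x$ when $\nu=1$. Thus $\mathcal U_\nu(q)$ and $\mathcal D_\nu(q)$ are $O(q\log(1/q))$ as $q\to0$.

2.2. *Designs.* In view of (2), a lower bound needs two ingredients. The ratio $F_{0,m}(s)/s$ must be large at a random location, and the alternatives must move $T$ to that location. Both will be driven by a vector of common factors $\xi\sim\mathcal N(0,I_d)$.

DEFINITION 1. A *design* consists of:

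(a) a finitely supported law $\pi$ on $\mathbb R^d$ and a large number $z$. A null statistic with loading $a$ is
$$X=\langle a,\xi\rangle/z+(1-|a|^2/z^2)^{1/2}\epsilon,$$
where each statistic has its own independent standard normal $\epsilon$;

(b) finitely many alternative statistics $X_k$, with weights $w_k$ whose sum $w$ is less than 1. Each has a positive mean and unit variance, and is an affine function of $\xi$ and of further independent normal variables.

The corresponding model with $m$ tests has $\lfloor mw_k\rfloor$ copies of $X_k$. The remaining statistics are null, with loadings in proportions that converge to $\pi$.

The copies make $\Sigma$ singular, but this is immaterial. Almost surely no $p$-value equals a critical value, so the FDR is continuous in $\Sigma$.

DEFINITION 2. The *profile* of the alternatives is
$$H(v)=\frac q{t(v)}\sum_kw_k\mathbf 1\{X_k^*\ge v\}.$$
The *null ratio* is $G_z(v)=P(X^*\ge v\mid\xi)/t(v)$, where $X$ is a null statistic with loading drawn from $\pi$.

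By the Glivenko–Cantelli theorem, almost surely and uniformly in $0\le v\le z$,
$$\frac{qF_{0,m}(t(v))}{t(v)}\to q(1-w)G_z(v),\qquad \frac{qF_m(t(v))}{t(v)}\to q(1-w)G_z(v)+H(v)\tag{4}$$
as $m\to\infty$. For large $z$ the null ratio is described by
$$W(\gamma)=W(\gamma,\xi)=\int\exp\{\gamma\langle a,\xi\rangle-\gamma^2|a|^2/2\}\,\pi(da).$$
This is the density, relative to $\mathcal N(0,I_d)$, of the law $P_\gamma$ of $Z+\gamma a$, where $Z\sim\mathcal N(0,I_d)$ and $a\sim\pi$ are independent. Put $W_1(\gamma)=W(\gamma)$ and $W_2(\gamma)=\{W(\gamma)+W(-\gamma)\}/2$. The use of small null loadings, and the one-factor version of the next lemma, are due to Lei [10].

LEMMA 1. *As $z\to\infty$, $G_z(v)-W_\nu(v/z)\to0$ uniformly for $0\le v\le z$ and $\xi$ in a compact set.*

PROOF. Let $\gamma=v/z$. For a fixed loading $a$, we have $P(\pm X\ge v\mid\xi)=\bar\Phi(v')$, where
$$v'-v=(\gamma|a|^2/2\mp\langle a,\xi\rangle)/z+O(z^{-3}).$$
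The normal hazard rate at $x\ge-1$ is $x+O(1)$. Hence $\log\{\bar\Phi(v')/\bar\Phi(v)\}=\pm\gamma\langle a,\xi\rangle-\gamma^2|a|^2/2+O(1/z)$. Now average over $a$. □

**3. Worst-case rates.** The two procedures require different designs. We state the results here and prove them in Section 5.

3.1. *Case* I: *the step-down procedure.*

THEOREM 1. *For $\nu=1,2$ and every $q\in(0,1)$,*
$$\mathcal D_\nu(q)\ge q+q\log(1/q).$$
*For $\nu=2$ the bound holds with the supremum restricted to matrices $\Sigma$ with nonnegative entries. For $\nu=1$, the supremum of the FDR over all models with nonnegatively correlated null statistics equals $q+q\log(1/q)$.*

The theorem combines two facts. The first is that normal alternatives can stop the procedure at a location that depends on $\xi$ in an essentially arbitrary way.

PROPOSITION 1. *For every finitely supported $\pi$,*
$$\mathcal D_\nu(q)\ge E\min\Big\{1,\,q\sup_{0\le\gamma\le1}W_\nu(\gamma)\Big\}.\tag{5}$$
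*If $\pi$ is supported on $[0,\infty)^d$, the models that give this bound satisfy the sign restrictions of Theorem 1.*

The second is that $W$, although analytic in $\gamma$, can imitate a continuous martingale.

LEMMA 2. *Over finitely supported laws $\pi$ on $[0,\infty)^d$, $d\ge1$, the supremum of the right-hand side of* (5) *is at least $q+q\log(1/q)$.*

Theorem 1 follows from Proposition 1, Lemma 2 and (3).

REMARK 1. It is not known whether two-sided normal $p$-values always satisfy the Simes inequality. If they do, then $\mathcal D_2(q)=q+q\log(1/q)$.

3.2. *Case* II: *the step-up procedure.*

THEOREM 2. *There is a constant $c>0$ such that, for $\nu=1,2$ and all sufficiently small $q$,*
$$\mathcal U_\nu(q)\ge cq\log(1/q).$$
*Hence $\mathcal U_\nu(q)$ is of exact order $q\log(1/q)$, and equality in* (1) *fails for both one-sided and two-sided tests.*

The step-up procedure selects the smallest $v$ at which the second ratio in (4) reaches 1. We therefore need groups of alternatives that reach this level when $\xi$ is near a prescribed point $y$, and stay below it when $\xi$ is away from $y$. We call such a group a *switch*. For an integer $n\ge2$ put
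$$d=n(n-1)/2,\quad Q=[-n,n]^d,\quad\tau=\frac1{20n},\quad\rho(\xi,y)=\frac1d\sum_{i=1}^de^{-\tau|\xi_i-y_i|}.$$

PROPOSITION 2. *Fix $n$, $q$, $y\in Q$, $\eta\in(0,1/10)$ and $\varepsilon\in(0,1/2)$. For every sufficiently large $u$ there are alternatives of total weight at most $\varepsilon$, and an event independent of $\xi$ with probability at least $1-\varepsilon$, on which their profile has the following properties for all $\xi\in Q$:*

(a) *$H(v)\le(1+3\eta)\rho(\xi,y)$ for all $v\ge0$;*

(b) *$H(v)\le\varepsilon$ for all $v\ge0$ with $|v-u|\ge1$;*

(c) *if $\|\xi-y\|_\infty\le\eta$, then $H(v)>1$ for some $v$ with $|v-u|<1$.*

The margin of a switch is only a negative power of $n$, and the null contribution $qW$ must stay within that margin. Thus $n$ can be at most a power of $1/q$. The laws used for Lemma 2 have far too many factors for this purpose. Instead, index the factors by the edges of the complete graph on $n$ vertices, and let $\pi$ be the law of
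$$a_{ij}=\omega_0\omega_i\omega_j/\sqrt n,\qquad1\le i<j\le n,\tag{6}$$
where $\omega_0,\dots,\omega_n$ are independent uniform signs. This law is symmetric, so $W_1=W_2=W$.

LEMMA 3. *There is a constant $c_0>0$ with the following property. For the law* (6) *and all large $n$, there are $J\ge c_0\log n$, numbers $\gamma_1,\dots,\gamma_J\in(0,1)$ and compact sets $A_1,\dots,A_J\subset Q$ such that:*

(a) *$\sum_jE[W(\gamma_j)\mathbf 1\{\xi\in A_j\}]\ge J/2$;*

(b) *$W(\gamma,\xi)\le n^4$ for $0\le\gamma\le1$ and $\xi\in\bigcup_jA_j$;*

(c) *$\|\xi-\xi'\|_1\ge1$ whenever $\xi\in A_i$, $\xi'\in A_j$ and $i\ne j$.*

3.3. *Connection to factor models.* Theorem 2 does not conflict with the results of [10, 15] for a fixed number of factors. Here the number of factors behind the null statistics grows like a power of $1/q$, and the switches use many more. The weights of the switches are also tuned closely to $q$.

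**4. Numerical examples.** The table compares the bound of Theorem 1 with the step-up lower bounds computed in [10].

| $q$ | 0.01 | 0.05 | 0.10 | 0.20 |
|---|---|---|---|---|
| Step-down, Theorem 1 | 0.056 | 0.200 | 0.330 | 0.522 |
| Step-up, one-sided [10] | 0.018 | 0.081 | 0.152 | 0.280 |
| Step-up, two-sided [10] | 0.014 | 0.063 | 0.121 | 0.231 |

Our designs approach the values in the first row only for an enormous number of tests. The constant that we obtain in Theorem 2 is small, and that theorem does not improve the other rows at these levels. We have not determined the leading constant for the step-up procedure.

**5. Proofs.**

PROOF OF PROPOSITION 1. Let $\varphi(\xi)$ be the continuous function whose mean appears in (5), and fix $\varepsilon>0$. Since $qW_\nu(0)=q<1$, the open sets
$$\{\xi:\varphi(\xi)-\varepsilon<qW_\nu(\gamma,\xi)<1\},\qquad0<\gamma\le1,$$
cover $\mathbb R^d$. Subdivide a large cube $[-B,B]^d$ finely and shrink the pieces slightly. This gives disjoint closed boxes $C_r=\prod_i[a_{ri},b_{ri}]$, $1\le r\le N$, of total probability at least $1-\varepsilon$, and numbers $1\ge\gamma_1\ge\dots\ge\gamma_N>0$, such that
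$$\varphi-\varepsilon<qW_\nu(\gamma_r)<1\quad\text{on }C_r.\tag{7}$$

Put $\gamma_{N+1}=\gamma_N$ and $u_r=\gamma_rz-(2B+1)r$. For $1\le r\le N$, group $r$ consists of the $2d$ alternatives
$$u_r+a_{ri}-\xi_i,\qquad u_r+\xi_i-b_{ri},\qquad1\le i\le d,\tag{8}$$
each with weight $t(u_{r+1})/q$. Group 0 consists of one independent statistic with weight $t(u_1)/q$. We give this statistic mean $m$, so that almost surely its $p$-value is at most $q/m$ for all large $m$. In (4) it counts as $+\infty$. The total weight tends to zero as $z\to\infty$.

Fix $\xi$ in the interior of $C_r$. There is a $\delta\in(0,1)$, not depending on $z$, such that every statistic of group $r$ is below $u_r-\delta$, while every group $k$ with $1\le k<r$ has a statistic above $u_k+\delta$. In what follows, $z$ is large and then $m$ is large.

Every $v\ge u_r+\delta$ lies in $[u_{k+1}+\delta,u_k+\delta]$ for some $0\le k<r$, where $u_0=\infty$. One statistic of group $k$ then gives
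$$H(v)\ge t(u_{k+1})/t(u_{k+1}+\delta)\ge2.$$
Consequently $F_m(s)\ge s/q$ at every critical value $s\le t(u_r+\delta)$, and so $T\ge t(u_r+1)$.

At $v=u_r-\delta$ only groups $k<r$ contribute, because the statistics of later groups lie in $(0,u_r-1]$. Therefore
$$H(u_r-\delta)\le2dN\,t(u_r)/t(u_r-\delta)\to0,\qquad z\to\infty.$$
By (7) and Lemma 1, the second limit in (4) is less than 1 at this point. The procedure must have stopped, so $T\le t(u_r-\delta)$.

Now (2), (4) and Lemma 1 show that the FDP approaches $qW_\nu(\gamma_r,\xi)$ when first $m\to\infty$ and then $z\to\infty$. Fatou's lemma gives $\mathcal D_\nu(q)\ge E\varphi-2\varepsilon$.

If $\pi$ is supported on $[0,\infty)^d$, the null statistics are nonnegatively correlated. For $\nu=2$ we may also replace the first statistic in (8) by its negative, which changes no $p$-value. All loadings are then nonnegative. □

PROOF OF LEMMA 2. We use likelihood ratios of sparse normal mixtures, as in Ingster [9] and Donoho and Jin [7]. Fix $\Delta>0$, an integer $J$ and $K>1$. Let $a$ have $nJ$ independent coordinates. For each $i\le J$, $n$ of them equal $K^i$ with probability $p_i=(\Delta/n)^{1/2}\exp(-K^{2i}/2)$ and vanish otherwise. Then
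$$W(\gamma)=\prod_{i=1}^J\prod_{l=1}^n\big[1+p_i\{\exp(\gamma K^i\xi_{il}-\gamma^2K^{2i}/2)-1\}\big].$$
Expand the logarithm to second order and let $n\to\infty$. By the central limit theorem and the law of large numbers, the finite-dimensional distributions of $\log W$ converge to those of a Gaussian process with mean $-C(\gamma,\gamma)/2$ and covariance
$$C(\gamma,\gamma')=\Delta\sum_{i=1}^J\big[\exp\{-(1-\gamma\gamma')K^{2i}\}-\exp(-K^{2i})\big].$$

Take $\gamma_j=1-K^{-2j-1}$ and let $K\to\infty$. The quantity $(1-\gamma_j\gamma_k)K^{2i}$ tends to zero if $i\le\min(j,k)$, and to infinity otherwise. Thus
$$C(\gamma_j,\gamma_k)=C(-\gamma_j,-\gamma_k)\to\Delta\min(j,k),\qquad C(\gamma_j,-\gamma_k)\to0.$$
In the iterated limit, $(W(\gamma_j))_{j\le J}$ and $(W(-\gamma_j))_{j\le J}$ are therefore independent copies of $\exp(B_s-s/2)$ at the times $s=j\Delta$, where $B$ is a Brownian motion.

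For either $\nu$, it follows that $(W_\nu(\gamma_j))_j$ converges in law to $(M_{j\Delta})_j$, where $M$ is a positive continuous martingale with $M_0=1$ and $M_\infty=0$. Optional stopping gives $P(\sup M\ge x)=1/x$ for $x\ge1$. Letting $\Delta\to0$ and $J\Delta\to\infty$, we obtain
$$E\min\{1,q\max_{j\le J}M_{j\Delta}\}\to\int_0^1\min(1,q/x)\,dx=q+q\log(1/q).\qquad\square$$

PROOF OF PROPOSITION 2. The switch consists of many clusters, each an evenly spaced ladder of statistics with geometrically decreasing weights. Different clusters have different spacings. At some threshold the steps of all the important clusters are aligned, and there the profile has an almost deterministic height.

Constants $\beta\in(1/2,1)$ and $\Lambda\in\mathbb N$, not depending on $u$, will be chosen below. Put
$$\kappa=1/\beta-1,\qquad\sigma=(1-\tau^2/u^2)^{1/2},\qquad M=\lceil1/\bar\Phi(\beta u/\sigma)\rceil.$$
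Let $Y_1,\dots,Y_M$ be new independent standard normal variables, and set
$$\zeta_b=u(\sigma Y_b-\beta u),\qquad h_b=1+b/M,\qquad s_i=\tau(\xi_i-y_i).$$
For $1\le b\le M$, $0\le l\le\Lambda$, $1\le i\le d$ and both signs, include the statistic
$$(1-\beta)u+\sigma Y_b+\frac{lh_b\pm s_i}u=u+\frac{\zeta_b+lh_b\pm s_i}u\tag{9}$$
with weight
$$(1+2\eta)\kappa\,\frac{t(u)}q\,\frac{(1-e^{-h_b})e^{-lh_b}}{2d}.$$
Its variance is 1 and its mean is positive for large $u$. Each cluster $b$ has weight at most $2\kappa t(u)/q$. Since $Mt(u)\to0$, the total weight tends to zero.

Write $v=u+x/u$. The statistics that are at least $v$ contribute to $H(v)$ the amount
$$(1+2\eta)\,\frac{t(u)e^{-x}}{t(v)}\,\kappa\sum_be^{\zeta_b}f_b(x-\zeta_b),\tag{10}$$
where
$$f_b(x)=\frac{e^x}{2d}\sum_{i,\pm}\sum_{l=0}^\Lambda(1-e^{-h_b})e^{-lh_b}\mathbf 1\{lh_b\pm s_i\ge x\}.$$
As $u\to\infty$, the fraction in (10) tends to 1 uniformly for bounded $x$.

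*One cluster.* For $h\ge1$ and $0\le s\le1/10$, consider
$$g(x)=\tfrac12e^x\big(e^{-h\lceil(x-s)/h\rceil}+e^{-h\lceil(x+s)/h\rceil}\big).$$
This function has period $h$, is left-continuous, and increases between its jumps at $\pm s$ modulo $h$. We have $g(-s)=e^{-s}$. For $s>0$ we have $g(s)=e^s(1+e^{-h})/2\le e^{-s}$, because $e^{1/5}(1+e^{-1})<2$. Thus $g\le e^{-s}$. Since $|s_i|\le1/10$ on $Q$, summing the geometric series in $f_b$ gives
$$f_b(x)\le\rho(\xi,y)\qquad\text{for all }x.\tag{11}$$
Conversely, suppose that $\|\xi-y\|_\infty\le\eta$, so that all $|s_i|\le\eta/20$. If $x-lh_b\in(-\eta/5,-\eta/10)$ for an integer $0\le l\le\Lambda$, then all terms with index at least $l$ are counted, and
$$f_b(x)\ge e^{-\eta/5}(1-e^{-(\Lambda-l)}).\tag{12}$$

*The sum over clusters.* As $u\to\infty$, $MP(\zeta_1\ge x)\to e^{-\beta x}$. The largest of the $\zeta_b$ therefore converge jointly in law to $-\beta^{-1}\log\Gamma_k$, $k=1,2,\dots$, where $\Gamma_k$ are the points of a unit Poisson process. By log-concavity of $\bar\Phi$, $MP(\zeta_1\ge x)\le2e^{-\beta_ux}$ for all real $x$, where $\beta_u\to\beta$. Hence
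$$E\sum_be^{\zeta_b}\mathbf 1\{\zeta_b\le-D\}\le\int_{-\infty}^{-D}2e^{(1-\beta_u)x}\,dx,$$
which tends to zero as $D\to\infty$, uniformly for large $u$. It follows that $\sum_be^{\zeta_b}$ converges in law to $\sum_k\Gamma_k^{-1/\beta}$. This is the familiar low-temperature limit of the random energy model [5, 12].

Since $\Gamma_k/k\to1$, we have $\kappa\sum_k\Gamma_k^{-1/\beta}\to1$ almost surely as $\beta\uparrow1$. We can thus fix $\beta$, and then an integer $K$, such that for large $u$, with probability at least $1-\varepsilon/4$,
$$1-\eta/10\le\kappa\sum_{k=1}^Ke^{\zeta_{b_k}}\le\kappa\sum_{b=1}^Me^{\zeta_b}\le1+\eta/10.\tag{13}$$
Here $b_1,\dots,b_K$ index the $K$ largest of the $\zeta_b$, in decreasing order.

*Alignment.* The indices $b_k$ form a uniform sample without replacement, independent of the ordered values. So the spacings $h_{b_k}$ converge, jointly with those values, to independent uniform variables on $[1,2]$. Their reciprocals are almost surely linearly independent over the rationals in the limit. By Kronecker's theorem, the limiting configuration almost surely admits a number $x$ and integers $l_k\ge0$ with
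$$x-\zeta_{b_k}-l_kh_{b_k}\in(-\eta/5,-\eta/10),\qquad k=1,\dots,K.\tag{14}$$
Consider the configurations for which $\zeta_{b_1}<A$ and (14) has a solution with $|x|<A$ and all $l_k<A$. They form an open set whose limiting probability increases to 1 as $A\to\infty$. By the portmanteau theorem, we can fix $A$ so that this event has probability at least $1-\varepsilon/4$ for large $u$.

Take $\Lambda\ge A+\log(10/\eta)$. If $\|\xi-y\|_\infty\le\eta$, then at the solution $x$ of (14), relations (10), (12) and (13) give
$$H(u+x/u)\ge(1+2\eta)(1-\eta/10)^2e^{-\eta/5}(1-o(1))>1.$$
This proves (c).

*Thresholds below the clusters.* We bound the empirical distribution of the $|Y_b|$ at all thresholds simultaneously, using a linear bounding function in the sense of [11]. By Daniels' theorem [4], with probability at least $1-\varepsilon/4$,
$$\#\{b:|Y_b|\ge r\}\le(8/\varepsilon)M\bar\Phi(r)\qquad\text{for all real }r.$$
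A statistic (9) with absolute value at least $v$ has $|Y_b|\ge v-\mu$, where $\mu=(1-\beta)u+(2\Lambda+1)/u$. Therefore
$$H(v)\le\frac{16\kappa}\varepsilon M\bar\Phi(u)\frac{\bar\Phi(v-\mu)}{\bar\Phi(v)}.$$
The right-hand side increases with $v$, by log-concavity. At $v=u-A'/u$ its limit as $u\to\infty$ is at most
$$(16\kappa/\varepsilon)\exp\{2\Lambda+2-(1-\beta)A'\}.$$
Fix $A'$ so that this is less than $\varepsilon$. For large $u$ we then have $H(v)\le\varepsilon\le\rho(\xi,y)$ whenever $0\le v\le u-A'/u$.

*The remaining thresholds.* With probability tending to 1, all $Y_b>-u$. No statistic (9) is then below $-(u-1)$, so $H(v)$ equals (10) for $x\ge-A'$ and either $\nu$. If $x>A+2\Lambda+1$, it vanishes. If $-A'\le x\le A+2\Lambda+1$, then (11) and (13) bound it by
$$(1+2\eta)(1+\eta/10)(1+o(1))\rho(\xi,y)\le(1+3\eta)\rho(\xi,y).$$
This proves (a) and (b). The exceptional events depend only on the $Y_b$ and have total probability at most $3\varepsilon/4+o(1)$. □

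PROOF OF LEMMA 3. We first find values $\gamma_j$ for which the laws $P_{\gamma_j}$ can be told apart. The statistics we use are cycle sums, which go back to the analysis of the Sherrington–Kirkpatrick model by Aizenman, Lebowitz and Ruelle [1].

*Cycle statistics.* For even $k$ with $4\le k\le n^{1/4}$, let $\Psi_k$ be the average of $\prod_{e\in C}(\sqrt n\,\xi_e)$ over all $k$-cycles $C$. There are $(n)_k/(2k)$ such cycles, where $(n)_k=n(n-1)\cdots(n-k+1)\ge n^k/2$. Multiplying each $\xi_{ij}$ by $\omega_0\omega_i\omega_j$ leaves every $\Psi_k$ unchanged. To find their joint law under $P_\gamma$, we may therefore take $\sqrt n\,\xi_e=\gamma+\sqrt nZ_e$ with independent standard normal $Z_e$. Expanding the products gives
$$\Psi_k=\gamma^k+U_k+R_k,$$
where $U_k$ collects the terms of degree $k$ in $Z$. The $U_k$ are orthogonal, and $EU_k^2=2kn^k/(n)_k\le4k$.

The monomials in $R_k$ are indexed by unions of $r\ge1$ vertex-disjoint paths. Consider such a union with $g$ edges, and hence $g+r$ vertices. Each path has at most $2k$ positions and directions on a cycle, so a uniformly chosen $k$-cycle contains the union with probability at most $(2k)^r/(n)_{g+r}$. Its coefficient in $R_k$ is thus at most $2(2k)^rn^{-g/2-r}$. There are at most $k^r$ choices of the path lengths, and for each at most $n^{g+r}$ choices of the vertices. For large $n$,
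$$ER_k^2\le4\sum_{r\ge1}(4k^3/n)^r\le32n^{-1/4}.\tag{15}$$

*Separating the laws.* Let $L$ be a large even integer, not depending on $n$. Let $J$ be the largest integer with $L^{3J+1}\le n^{1/4}$, so that $J\ge c_0\log n$ for large $n$. Put $\gamma_j=\exp(-L^{-3j-2})$. For $1\le i\le J$, let $\bar\Psi_i$, $\bar U_i$ and $\bar R_i$ be the averages of $\Psi_k$, $U_k$ and $R_k$ over even $k\in(L^{3i},L^{3i+1}]$, with weights proportional to $1/k$.

The sum of $1/k$ over each such range is at least $(\log L)/3$. So the $\bar U_i$ are orthogonal, with second moments at most $12/\log L$. By (15), $\max_i|\bar R_i|\le0.1$ with probability $1-o(1)$. Under $P_{\gamma_j}$ the mean of $\bar\Psi_i$ is at least $e^{-1/L}\ge0.9$ if $i\le j$, and at most $e^{-L}\le0.1$ if $i>j$.

Orthogonal variables $V_i$ with second moments at most $\varsigma^2$ satisfy
$$E\sup_l\Big(\frac1l\sum_{i\le l}V_i\Big)^2\le17\varsigma^2.\tag{16}$$
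Indeed, for $r^2\le l<(r+1)^2$ the absolute value of the average is at most
$$r^{-2}\Big|\sum_{i\le r^2}V_i\Big|+r^{-2}\sum_{r^2<i<(r+1)^2}|V_i|.$$
This has second moment at most $10\varsigma^2/r^2$, and (16) follows by summing over $r$. (This is the usual argument for the strong law for uncorrelated variables; see [8].)

Let $E_j$ be the event that the average of $\bar\Psi_{i+1},\dots,\bar\Psi_j$ exceeds $1/2$ for every $0\le i<j$, and the average of $\bar\Psi_{j+1},\dots,\bar\Psi_i$ is below $1/2$ for every $j<i\le J$. These events are disjoint. Apply (16) to the $\bar U_i$ in both directions from $j$. Markov's inequality gives
$$P_{\gamma_j}(E_j)\ge1-\frac{2\cdot17\cdot12}{0.3^2\log L}-o(1)\ge0.9$$
once $L$ is large enough. Let $W_{(1)}$ and $W_{(2)}$ be the largest and second largest of the $W(\gamma_j)$. From now on, expectations refer again to $\xi\sim\mathcal N(0,I_d)$. We have shown that $EW_{(1)}\ge\sum_jP_{\gamma_j}(E_j)\ge0.9J$. Since $\sum_jEW(\gamma_j)=J$, also $EW_{(2)}\le0.1J$. Hence
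$$E[W_{(1)}\mathbf 1\{W_{(1)}\ge2W_{(2)}\}]\ge0.7J.\tag{17}$$

*Truncation.* If $S_n$ is a sum of $n$ independent uniform signs, then for $0\le\gamma<1$,
$$EW(\gamma)^2=E\cosh\{\gamma^2(S_n^2/n-1)/2\}\le2(1-\gamma^2)^{-1/2}.$$
Here we used $E\exp(\gamma^2S_n^2/2n)=E\cosh^n(\gamma Z/\sqrt n)\le(1-\gamma^2)^{-1/2}$, with $Z$ standard normal. On $Q$ we have $|\partial_\gamma\log W|\le n^3$ for $0\le\gamma\le1$. So $W_*=\sup_{0\le\gamma\le1}W(\gamma)$ satisfies
$$E[W_*^2\mathbf 1_Q]\le1+2n^3\int_0^1EW(\gamma)^2\,d\gamma\le8n^3.$$
The set $Q\cap\{W_*>n^4\}$ thus contributes at most $8/n$ to (17). The complement of $Q$ contributes at most $\sum_jP_{\gamma_j}(Q^c)\le2Jd\,\bar\Phi(n-1)=o(1)$. Therefore the compact sets
$$A_j=\Big\{\xi\in Q:W_*\le n^4,\ W(\gamma_j)\ge2\max_{i\ne j}W(\gamma_i)\Big\}$$
satisfy (a) and (b).

Finally, each $\log W(\gamma_j,\cdot)$ is $n^{-1/2}$-Lipschitz for $\|\cdot\|_1$, whereas $\log\{W(\gamma_j)/W(\gamma_i)\}$ differs by at least $2\log2$ between $A_i$ and $A_j$. These sets are therefore at distance at least $\sqrt n\log2\ge1$, which is (c). □

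PROOF OF THEOREM 2. Let $n=\lfloor(400q)^{-1/7}\rfloor$ and $\eta=1/(100n^3)$, with $q$ small enough for Lemma 3 to apply. Then
$$2qn^4\le\eta/2.\tag{18}$$
Since $e^{-x}\le1-x/2$ on $[0,1]$, Lemma 3(c) gives
$$\rho(\xi,y)\le1-\tau/(2d)\le1-5\eta\qquad\text{for }\xi\in A_j,\ y\in A_i,\ i\ne j.\tag{19}$$

Cover each $A_j$ by finitely many $\|\cdot\|_\infty$-balls of radius $\eta$ with centers in $A_j$. List all the centers as $y_1,\dots,y_N$, with $y_r\in A_{j(r)}$. Use the null law (6), and put $u_r=\gamma_{j(r)}z+3r$. For large $z$ the intervals $I_r=(u_r-1,u_r+1)$ are disjoint and lie in $[0,z]$. For each $r$ include a switch from Proposition 2 with $y=y_r$, $u=u_r$ and $\varepsilon=\eta/N$. The total weight $w$ is at most $\eta$. The conclusions of Proposition 2 hold for all the switches on an event that is independent of $\xi$ and has probability at least $1-\eta$.

Work on this event and suppose that $\xi\in A_j$. Let $I$ be the union of the $I_r$ with $j(r)=j$. A point $v\in[0,z]\setminus I$ lies in at most one $I_r$, and then $j(r)\ne j$. By Proposition 2(a), (b) and (19), the combined profile satisfies
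$$H(v)\le(1+3\eta)(1-5\eta)+\eta\le1-\eta.$$
By Lemma 1, Lemma 3(b) and (18), $qG_z(v)\le\eta/2$ on $[0,z]$ for large $z$. The second limit in (4) is therefore at most $1-\eta/2$ on $[0,z]\setminus I$. On the other hand, Proposition 2(c) supplies a point $v_1\in I$ with $H(v_1)>1$.

For large $m$ we thus have $F_m(t(v_1))\ge t(v_1)/q$, and the step-up threshold satisfies $t(v_1)\le T\le q$. So $T=t(\hat v)$ for some $\hat v\in[0,z]$. Since $F_m(T)=T/q$, the uniform convergence in (4) forces $\hat v\in I$. In particular, $|\hat v/z-\gamma_j|\le(3N+1)/z$. By (2), (4) and Lemma 1,
$$\liminf_{m\to\infty}\mathrm{FDP}\ge q(1-\eta)W(\gamma_j,\xi)-o(1),$$
where the error tends to zero as $z\to\infty$, uniformly in $j$ and $\xi\in A_j$. Fatou's lemma and Lemma 3(a) now yield
$$\mathcal U_\nu(q)\ge q(1-\eta)^2\sum_{j=1}^JE[W(\gamma_j)\mathbf 1\{\xi\in A_j\}]\ge\frac{qJ}4\ge\frac{c_0}4\,q\log n.$$
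Since $\log n\sim\frac17\log(1/q)$, the lower bound follows. The matching upper bound is that of Section 2.1. □
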